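\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\ri}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Main Theorem}
\numberwithin{equation}{section}

\begin{document}

\title{Affine pavings of split affine Springer fibers for $PGL(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{22E67; 14M15}

\begin{abstract}
We pave by affine spaces the affine Springer fiber of every split element of $PGL(n)$ that becomes equivalued when one eigenvalue is deleted, and of every split element of $PGL(5)$ having four eigenvalues whose cross-ratios have valuation at most one. We also prove a converse. For $n\ge5$, apart from small depths and small gaps between root valuations, no other split element has an equivariant paving that respects truncation by a full chain of lattices.
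\end{abstract}

\maketitle
\section*{}

Fix an algebraically closed field $k$ of any characteristic. Put $\ri=k[[\pi]]$ and $F=k((\pi))$, with valuation $v$. Let $A$ be the diagonal torus and let $\gamma=\diag(u_1,\dots,u_n)\in A(\ri)$ have distinct entries. The affine Springer fiber $X^\gamma$ of Kazhdan and Lusztig \cite{KL} is the set of points of the affine Grassmannian of $PGL(n)$ fixed by $\gamma$. Each of its connected components is a space of $\gamma$-stable lattices in $F^n$, and all components are isomorphic. The integers $d_{ij}=v(u_i-u_j)$ are the root valuations of $\gamma$, and $\gamma$ is equivalued when they all agree.

Goresky, Kottwitz and MacPherson conjectured that the homology of $X^\gamma$ is pure \cite{GKM04}. A paving by affine spaces implies this, and Lucarelli \cite{Luc} constructed one for every such $\gamma$ when $n=3$. This paper asks how far his theorem extends to larger $n$.

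Call a paving \emph{triangular} if its cells are stable under $A(\ri)$ and there is a chain of coordinate lattices $M_0\subset M_1\subset\cdots$, each of colength one in the next, such that the lattices contained in any one $M_N$ form a union of cells. The paving by Iwahori orbits is triangular. For $n=3$ these truncations correspond to the triangles by which Lucarelli orders his cells.

For a set $J$ of four indices, let $\kappa(J)\ge0$ be the largest valuation of a cross-ratio of the four eigenvalues $u_j$, $j\in J$.

\begin{maintheorem}
The fiber $X^\gamma$ has a triangular affine paving in each of the following cases.
\begin{itemize}
\item[(a)] $n$ is arbitrary, and $\gamma$ becomes equivalued when some eigenvalue is deleted.
\item[(b)] $n\le4$.
\item[(c)] $n=5$, and $\kappa(J)\le1$ for some $J$.
\end{itemize}
Conversely, suppose that $\gamma$ is in none of these cases and that any two unequal root valuations differ by at least $4$. Then for all large $m$ the fiber of $1+\pi^m\gamma$ has no triangular affine paving.
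\end{maintheorem}

In particular the purity conjecture holds in cases (a)--(c). These conditions are unchanged when $\gamma$ is replaced by $1+\pi^m\gamma$. So the theorem determines exactly which patterns of equalities and inequalities among the $d_{ij}$ guarantee a triangular paving. Every $\gamma$ in $PGL(3)$ satisfies (a), and in case (a) we also pave the fibers in all partial affine flag varieties. The two halves are stated precisely as Theorems \ref{exist} and \ref{converse}.

The equivalued case is due to Goresky, Kottwitz and MacPherson \cite{GKM06}. Chen \cite{Chen} paved the truncations $\{L\subset\pi^{-m}\ri^4\}$ of the split fibers for $GL(4)$. Case (b) is thus essentially his, and we include it because case (c) depends on it. Some non-equivalued elliptic fibers were paved by Piontkowski \cite{Pio} and by Gorsky, Mazin and Oblomkov \cite{GMO}. We know of no earlier paving for a non-equivalued split element with $n\ge5$ and all $d_{ij}>0$.

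Several of our tools have earlier sources. Fibering over a Levi subgroup, with fibers given by kernels of $\ad\gamma$, comes from \cite{KL} and \cite{Chen}. Lemma \ref{cut} is a variant of Chen's decomposition into slices. The induction in Lemma \ref{equi} is a geometric form of Hogancamp's recursion \cite{Hog}, which Turner \cite{Tur} has carried out for Haiman ideals.

Our results fall short of a full answer. The converse does not rule out pavings that are not triangular, and it says nothing against purity. Whether every split fiber for $PGL(5)$ has some affine paving is left open.

\section{Notation \& Precise Statement of the Results}

Let $I$ be a set of $n$ indices. The symbols $e_i$ denote the standard bases of both $F^I$ and $\Z^I$, and $\one=\sum e_i\in\Z^I$. For $S\subset I$ let $\pr_S$ be the projection of $F^I$ onto $F^S$. Write $X_I$ for the reduced space of lattices $L\subset F^I$ with $\gamma L\subset L$. The index
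\[ \ind L=\dim \ri^I/(L\cap\ri^I)-\dim L/(L\cap\ri^I) \]
is locally constant, and we call its level sets components. The fiber $X^\gamma$ is a union of $n$ of them. Translation by $A(F)$ permutes the components transitively.

A \emph{cell} is a bounded, locally closed, $A(\ri)$-stable subvariety isomorphic to an affine space. A \emph{paving} of a locally closed subset $Z$ of a component is a partition into cells $C_0,C_1,\dots$ such that every $C_0\cup\dots\cup C_r$ is closed in $Z$ and every bounded set meets finitely many cells. A set that meets several components is paved if its intersection with each is paved. We use the same words in products of such spaces.

We will often pave a set by paving the strata of a well-ordered closed filtration. Section \ref{top} justifies this.

For $a\in(\Z\cup\{-\infty\})^I$ define the \emph{coordinate module}
\[ \Lambda_a=\bigoplus_i\pi^{a_i}\ri e_i,\qquad\text{where }\pi^{-\infty}\ri=F. \]
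Set
\[ X_I(a)=\{L\in X_I: L\subset\Lambda_a\},\qquad Y_I(a,i)=X_I(a)\setminus X_I(a+e_i), \]
the latter for finite $a_i$. When all entries of $a$ are finite, a superscript $N$ selects the lattices of colength $N$ in $\Lambda_a$.

For a coordinate module $M$ put
\[ h_M(L)=\dim L/(L\cap M),\qquad h_p=h_{\Lambda_p}. \]
The sets $\{h_p\le c\}$ are closed. A paving is \emph{compatible with $p$} if $h_p$ is constant on each cell.

A paving of the component $\ind L=0$ is \emph{triangular} if there are indices $i_1,i_2,\dots$ such that, with $a^N=-e_{i_1}-\dots-e_{i_N}$, every $X_I^N(a^N)$ is a union of cells. Such a paving restricts to a paving of each $Y_I^N(a^N,i_N)$.

For $J=\{1,2,3,4\}$, the two smallest of the sums
\[ d_{12}+d_{34},\qquad d_{13}+d_{24},\qquad d_{14}+d_{23} \]
are equal, by the Pl\"ucker relation. The number $\kappa(J)$ is the largest sum minus the smallest.

\begin{theorem}\label{exist}
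In cases \textup{(a)}, \textup{(b)} and \textup{(c)} the component $\ind L=0$ of $X_I$ has a triangular paving. In case \textup{(a)} the fixed locus of $\gamma$ in every partial affine flag variety is also paved.
\end{theorem}

\begin{theorem}\label{converse}
Suppose that $\gamma$ satisfies none of \textup{(a)}, \textup{(b)}, \textup{(c)}, and that any two unequal root valuations differ by at least $4$. Let $m$ be sufficiently large and let $N=(n-1)m$. Then for the element $1+\pi^m\gamma$, none of the sets $Y_I^N(a,i)$ has a paving.
\end{theorem}

\section{Understanding the Truncations}

This section gives two ways of fibering a set of lattices over lattices of smaller rank. In both, the fibers are vector spaces whose dimension is controlled by a function $h_M$.

\subsection{Extensions}
Let $I=S\sqcup T$. A lattice $L$ determines $L_S=\pr_SL$ and $L_T=L\cap F^T$. The lattices with given $L_S$ and $L_T$ are
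\begin{equation}\label{ext}
L=(1+\phi)(L_S\oplus L_T),\qquad \phi\in\Hom(F^S,F^T)/\cH,\quad \cH=\Hom(L_S,L_T).
\end{equation}
When the indices of $L_S$ and $L_T$ are fixed, these lattices form a locally closed set, which is a vector bundle of infinite rank over the space of pairs $(L_S,L_T)$. The lattice \eqref{ext} is $\gamma$-stable exactly when $L_S$ and $L_T$ are stable and
\[ \ad\gamma(\phi)=\gamma\phi-\phi\gamma\in\cH. \]
We use the matrix entries $\phi_{lj}$, with $j\in S$ and $l\in T$, as coordinates on $\Hom(F^S,F^T)$. The operator $\ad\gamma$ is diagonal: it multiplies $\phi_{lj}$ by $u_l-u_j$.

\begin{lemma}\label{bundle}
Let $H$ be a coordinate module in $\Hom(F^S,F^T)$ and let $g$ be an invertible diagonal operator on that space. Let $C$ be a cell of pairs $(L_S,L_T)$ on which $\cH\subset H\cap g^{-1}\cH$ and $h_{gH}(\cH)$ is constant. Then the lattices \eqref{ext} with $(L_S,L_T)\in C$ and $\phi\in H\cap g^{-1}\cH$ form a cell.
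\end{lemma}

\begin{proof}
The spaces $g^{-1}\cH/\cH$ form a vector bundle of rank $v(\det g)$ over $C$. The subspace $(H\cap g^{-1}\cH)/\cH$ has codimension $h_{gH}(\cH)$. This is constant and $C$ is reduced, so these subspaces form a subbundle. It is $A(\ri)$-stable, and it is trivial by the Quillen--Suslin theorem that vector bundles on affine space are trivial.
\end{proof}

Suppose that $|S|=1$ and $L_S$ is fixed. Then $\cH$ is a fixed multiple of $L_T$, so $h_{gH}(\cH)=h_p(L_T)$ for some $p$. Suppose instead that $|T|=1$, that $L_T$ is fixed, and that $H$ is a lattice. Then $\cH$ is a fixed multiple of the dual of $L_S$. On each component, $h_{gH}(\cH)$ is then $h_p(L_S)$ plus a constant, for some $p$.

\subsection{Removing One Coordinate}
Fix $i\in I$. A prime on a vector or an index set means that the entry $i$ is deleted. Put $d_i=(d_{ij})_{j\ne i}$ and $L'=L\cap F^{I'}$.

\begin{lemma}\label{remove}
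The map $L\mapsto L'$ sends $Y_I(a,i)$ onto $X_{I'}(a')$, and has the following properties.
\begin{itemize}
\item[(i)] The fiber over $L'$ is a vector space of dimension $\sum_jd_{ij}-h_{a'+d_i}(L')$. A paving compatible with $a'+d_i$ pulls back to a paving.
\item[(ii)] If $c=q_i-a_i$ is finite and $q\le a+c\one$, then $h_q(L)=\max(c,0)+h_{q'}(L')$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $L=\ri(\pi^{a_i}e_i+x)\oplus L'$ with $x\in\Lambda_{a'}$. Part (i) is Lemma \ref{bundle} and its proof, for $S=\{i\}$, $H=\pi^{-a_i}\Lambda_{a'}$ and $g=\ad\gamma$.

In (ii), both sides vanish if $c<0$. If $c\ge0$, then $\pi^cx\in\Lambda_{q'}$, so
\[ (L+\Lambda_q)\cap F^{I'}=L'+\Lambda_{q'}+\ri\pi^cx=L'+\Lambda_{q'}. \]
The $i$-th coordinate contributes $c$ to the length of $(L+\Lambda_q)/\Lambda_q$.
\end{proof}

\subsection{Cutting at the Standard Lattice}
Choose a total order on $I$. For $I=S\sqcup T$, let $H_S$ consist of the $\phi$ with $\phi_{lj}\in\pi^{\sigma_{jl}}\ri$, where $\sigma_{jl}=1$ if $l<j$ and $\sigma_{jl}=0$ otherwise. Let $Z_S$ be the set of lattices \eqref{ext} with
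\[ L_S\supset\pi^{-1}\ri^S,\qquad L_T\subset\ri^T,\qquad \phi\in H_S. \]
The first two conditions imply $\cH\subset H_S$. On $Z_S$ we have $h_0(L)=-\ind L_S$.

\begin{lemma}\label{cut}
Each component of the space of all lattices has a closed filtration whose strata are the sets $Z_S\cap\{h_0=c\}$.
\end{lemma}

\begin{proof}
Choose a basis $f_i$ of $\ri^I$ with $L=\bigoplus\pi^{\mu_i}\ri f_i$. The image $W$ of $\pi L\cap\ri^I$ in $k^I$ is spanned by the $f_i$ with $\mu_i<0$. Let $S$ be the set of pivots in the echelon form of $W$. Then the $\ri$-span of these $f_i$ is the graph of some $\phi\in H_S$. The lattice $(1-\phi)L$ is the sum of a lattice in $F^S$ containing $\pi^{-1}\ri^S$ and a submodule of $\ri^I$. It therefore splits as $L_S\oplus L_T$, and $L\in Z_S$. Conversely, if $L\in Z_S$ then $W$ has pivot set $S$.

Now filter by $h_0$, and then by $h_{-\one}$. On each stratum $\dim W=h_0-h_{-\one}$ is constant, so $W$ defines a morphism to a Grassmannian. Filter finally by the Schubert cells of that Grassmannian.
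\end{proof}

To pave a set compatibly with $0$, it is therefore enough to pave its intersection with each $Z_S$, keeping the indices of $L_S$ and $L_T$ fixed.

\section{Proof of the Main Theorem: Existence}

\subsection{Equivalued Elements}
Suppose that $d_{jl}=m$ for all distinct $j,l\in J$, and number the elements of $J$. The \emph{chain} through $c\in\Z^J$ is the totally ordered set of all vectors
\[ c+(t+1,\dots,t+1,t,\dots,t),\qquad t\in\Z. \]
It is stable under adding $\one$, and deleting a coordinate turns it into a chain. The successor of $a$ has the form $a+e_j$. For this $j$, every $q$ in the chain satisfies $q\le a+(q_j-a_j)\one$, which is the hypothesis of Lemma \ref{remove}(ii).

\begin{lemma}\label{equi}
If $a$ and a finite set $Q$ lie in one chain, then $X_J(a)$ has a paving compatible with every $q\in Q$.
\end{lemma}

\begin{proof}
Use induction on $|J|$ and then on the colength $N$. If $a+e_j$ is the successor of $a$, then
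\[ X_J^N(a)=X_J^{N-1}(a+e_j)\sqcup Y_J^N(a,j). \]
The first set is closed and is covered by the induction on $N$. For the second, pave $X_{J'}(a')$ compatibly with $Q'\cup\{a'+m\one\}$ and apply Lemma \ref{remove}.
\end{proof}

\subsection{Case (a)}\label{casea}
Let $I=\{o\}\sqcup J$, with $J$ as above. By the ultrametric inequality, either $d_o$ is a multiple of $\one$, or $d_o=m\one+te_j$ for some $j$ and some $t>0$. We list the coordinate $o$ first. The plan is to impose no bound on this coordinate, and to remove it only when no compatibility condition is outstanding.

\emph{Step 1. For $a\in\Z^J$, the set $X_J(a)$ has a paving compatible with $p=a+d_o$.}
If $p-a$ is a multiple of $\one$, this is Lemma \ref{equi}. Otherwise $p-a=m\one+te_j$, and we use induction on $t$ with $p$ fixed. The induction covers $X_J(a+e_j)$. On $Y_J(a,j)$, Lemma \ref{remove}(ii) gives
\[ h_p(L)=m+t+h_{a'+m\one}(L'). \]
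The function $h_{a'+m\one}$ is also the one that occurs in Lemma \ref{remove}(i). So Lemma \ref{equi} for $J'$ gives the required paving of $Y_J(a,j)$.

\emph{Step 2. The set $X_I(-\infty,a)$ is paved.}
It is the union of the sets $Y_I((s,a),o)$, $s\in\Z$, which are paved by Step 1 and Lemma \ref{remove}. In a given component they are empty for large $s$. Taking them in decreasing order of $s$ gives a closed filtration.

\emph{Step 3. If $a$ and a finite set $Q$ lie in one chain in $\Z^J$, then $X_I(-\infty,a)$ has a paving compatible with $(-\infty,q)$ for every $q\in Q$.}
Use induction on $|J|$, and then on the number of steps in the chain from $a$ up to $\max Q$. If every $q\in Q$ satisfies $q\le a$, all the functions in question vanish and Step 2 applies. Otherwise let $a+e_j$ be the successor of $a$. The closed subset $X_I(-\infty,a+e_j)$ is covered by the second induction. Its complement $Y_I((-\infty,a),j)$ maps to $X_{I'}(-\infty,a')$. By the first induction this base has a paving compatible with $(-\infty,q')$ for all $q\in Q$ and with $(-\infty,a'+m\one)$. Now apply Lemma \ref{remove}.

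\emph{Step 4.}
Let $a$ run downward through the elements below $0$ of the chain through $0$, and let $a+e_{j(a)}$ be the successor of $a$. The decomposition
\[ X_I=X_I(-\infty,0)\sqcup\bigsqcup_{a<0}Y_I((-\infty,a),j(a)) \]
is a closed filtration. The first stratum is paved by Step 2, and the others by Step 3 and Lemma \ref{remove}. By the construction in Step 2, the paving is triangular with $i_N=o$ for all $N$.

\subsection{Case (a) for Other Parahorics}
A point of a partial affine flag variety is a sequence of lattices $L_0\supset L_1\supset\dots\supset L_r=\pi L_0$ of prescribed indices, where we allow repetitions. Require every $L_s$ to be $\gamma$-stable, and impose the conditions defining $X_I(a)$ and $Y_I(a,i)$ on $L_0$. Compatibility with $q$ now means that every $h_q(L_s)$ is constant on cells.

Filter $Y_I(a,i)$ by the largest $s_0$ for which $\pr_iL_{s_0}=\pi^{a_i}\ri$. If $f=\pi^{a_i}e_i+x$ lies in $L_{s_0}$, then
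\[ L_s=\ri f\oplus L_s'\quad(s\le s_0),\qquad L_s=\ri\pi f\oplus L'_s\quad(s>s_0). \]
The fiber over $L'_\bullet$ is thus the fiber of Lemma \ref{remove} over $L'_{s_0}$. The proof of part (ii) shows that $h_q(L_s)-h_{q'}(L_s')$ is constant on each stratum. Hence Lemma \ref{equi} and Section \ref{casea} apply unchanged.

\subsection{Case (b)}
A \emph{box} is a set $\{L\in X_I:\Lambda_b\subset L\subset\Lambda_a\}$ with $a,b\in\Z^I$. On a single component, $X_I(a)$ is a box. A box is \emph{free} if every lattice between $\Lambda_b$ and $\Lambda_a$ is $\gamma$-stable.

\begin{lemma}\label{two}
Let $|I|\le2$. A box is paved by its nonempty intersections with the orbits of any Iwahori subgroup that stabilizes a chain of coordinate lattices. In particular it has a paving compatible with any one $p\in\Z^I$.
\end{lemma}

\begin{proof}
For $|I|=2$, an orbit consists of the lattices $\ri(\pi^se_i+xe_j)+\pi^t\ri e_j$, where $s$ and $t$ are fixed and $v(x)$ is bounded below. Stability under $\gamma$ and each of the two inclusions either fails on the whole orbit or is a further lower bound on $v(x)$.
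\end{proof}

\begin{lemma}\label{box}
A box is paved if it is free or if $|I|\le3$.
\end{lemma}

\begin{proof}
We may assume $a\le b$. Choose $i$ to maximize $b_i-a_i$. By induction on $\sum(b_j-a_j)$ it suffices to treat the part of the box in $Y_I(a,i)$. There, by the choice of $i$, we have $\Lambda_b\subset L$ exactly when $\Lambda_{b'}\subset L'$. So this part is the full preimage of a box for $I'$. If $|I|\le3$, apply Lemmas \ref{two} and \ref{remove}. If the box is free, then so is the smaller box, and the fibers $\Lambda_{a'}/L'$ have constant dimension. We conclude by induction on $|I|$.
\end{proof}

\begin{lemma}\label{three}
Let $|I|=3$ and $p\in\Z^I$. The following sets have pavings compatible with $p$.
\begin{itemize}
\item[(i)] Any free box.
\item[(ii)] The set $X_I(a)$, provided that
\[ p_l-a_l=v(u_l-u)+\tau_l-t\qquad(l\in I) \]
for some $u\in\ri$ different from all the $u_l$, some $\tau\in\{0,1\}^I$ and some $t\in\Z$.
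\end{itemize}
\end{lemma}

\begin{proof}
Translate so that $p=0$ and use Lemma \ref{cut}. In (ii), order $I$ so that the indices with $\tau_l=0$ come first. Then every $\phi\in H_S$ maps $\Lambda_{-\tau}\cap F^S$ into $\Lambda_{-\tau}$.

If $S$ is empty or equal to $I$, the intersection with $Z_S$ is a box and Lemma \ref{box} applies. Otherwise one of $L_S$, $L_T$ has rank one and is fixed, while the other runs over a box of rank two. We show that the remaining conditions have the form $\phi\in H\cap g^{-1}\cH$. They hold for $\phi\in\cH$, since then $L=L_S\oplus L_T$. Lemma \ref{bundle}, the remark after it, and Lemma \ref{two} will then finish the proof.

\emph{Suppose that $S=\{j\}$ and $L_S=\pi^\mu\ri$.}
The inclusion $L\subset\Lambda_a$ says that $\pi^\mu\phi(e_j)\in\Lambda_a$. This replaces $H_S$ by a smaller coordinate lattice $H$. In (ii) we take $g=\ad\gamma$. In (i) stability is automatic, and $\Lambda_b\subset L$ says that $\pi^{b_j}\phi(e_j)\in L_T$, so we take $g=\pi^{b_j-\mu}$.

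\emph{Suppose that $T=\{l\}$ and $L_T=\pi^\mu\ri$.}
In (i), the inclusion $\Lambda_b\subset L$ replaces $H_S$ by a smaller coordinate lattice. The inclusion $L\subset\Lambda_a$ says that $\phi(L_S)\subset\pi^{a_l}\ri$, so we take $g=\pi^{\mu-a_l}$.

In (ii), put $y=\gamma-u$. The hypothesis says that $y\Lambda_a=\pi^t\Lambda_{-\tau}$. So $L\subset\Lambda_a$ imposes the condition $y\phi(L_S)\subset\pi^{t-\tau_l}\ri$. Now
\[ y\phi=\phi y+\ad\gamma(\phi), \]
and $\phi y(L_S)\subset\pi^{t-\tau_l}\ri$ by our choice of order. The inclusion and stability together therefore say that
\[ \ad\gamma(\phi)(L_S)\subset\pi^{\max(\mu,\,t-\tau_l)}\ri. \]
We take $H=H_S$ and $g=\pi^{-\max(0,\,t-\tau_l-\mu)}\ad\gamma$.
\end{proof}

Let $n\le4$. Every $Y_I(a,i)$ with $a\in\Z^I$ is paved. For $n\le3$ this follows from Lemmas \ref{remove} and \ref{two}. For $n=4$ it follows from Lemmas \ref{remove} and \ref{three}(ii), with $u=u_i$, $\tau=0$ and $t=0$. Hence every $X_I(a)$ is paved. Letting $i_N$ run cyclically through $I$ gives a triangular paving of the whole component.

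\subsection{Case (c)}

\begin{lemma}\label{five}
Let $I=\{o\}\sqcup J$ with $|J|=4$, and let $a\in\Z^I$. Then $Y_I^N(a,o)$ is paved if $\kappa(J)\le1$. For any value of $\kappa(J)$, it is paved when $N$ exceeds a bound depending only on $\gamma$.
\end{lemma}

\begin{proof}
Translate so that $a'+d_o=0$, and put $y=\gamma-u_o$. By Lemma \ref{remove} we must pave
\[ X_J(a')=\{L\in X_J: yL\subset\ri^J\} \]
compatibly with $0$. Apply Lemma \ref{cut} to $J$. For a stable lattice in $Z_S$ and $x\in L_S$ we have
\[ y(1+\phi)x=(1+\phi)yx+\ad\gamma(\phi)x, \]
and the last term lies in $L_T\subset\ri^T$. Hence $yL\subset\ri^J$ exactly when $yL_S\subset\ri^S$. The pair $(L_S,L_T)$ therefore runs over $B_S\times X_T(0)$, where
\[ B_S=\{L_S:\pi^{-1}\ri^S\subset L_S\subset y^{-1}\ri^S\}. \]
This box is free, because its lattices satisfy $yL_S\subset\ri^S\subset L_S$. By Lemma \ref{bundle}, it remains to pave $B_S\times X_T(0)$ so that $h_D(\cH)$ is constant on cells. Here $D=\ad\gamma(H_S)$ is the coordinate lattice with exponents $D_{jl}=d_{jl}+\sigma_{jl}$.

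If $S$ is empty, use case (b). If $S=J$, use Lemma \ref{box}. If $S=\{j\}$ and $L_S=\pi^\mu\ri$, then $h_D(\cH)=h_p(L_T)$ with $p_l=d_{jl}+\sigma_{jl}+\mu$, and Lemma \ref{three}(ii) applies with $u=u_j$. If $|S|=3$, use Lemma \ref{three}(i). This leaves $S=\{j,j'\}$ and $T=\{l,l'\}$.

\emph{Suppose that $\kappa(J)\le1$.}
Order $J$ as $1<2<3<4$ in such a way that $d_{13}+d_{24}$ is the largest of the three sums. Consider
\[ \Delta=D_{jl}+D_{j'l'}-D_{jl'}-D_{j'l}. \]
If $S$ is $\{1,3\}$ or $\{2,4\}$, the terms $d$ contribute $0$ to $\Delta$ and the terms $\sigma$ contribute $\pm1$. For the other four choices of $S$, they contribute $\pm\kappa(J)$ and $0$ respectively. Thus $|\Delta|\le1$ in every case. After rescaling and permuting the bases of $F^S$ and $F^T$, the lattice $D$ becomes
\[ \begin{bmatrix}\ri&\ri\\ \ri&\ri\end{bmatrix}\qquad\text{or}\qquad\begin{bmatrix}\ri&\ri\\ \pi\ri&\ri\end{bmatrix}. \]
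So $D$ is stable under a product of two Iwahori subgroups of the kind in Lemma \ref{two}, and $h_D(\cH)$ is constant on its orbits. Take the product of the two pavings given by that lemma.

\emph{Suppose that $N$ is large.}
Write $\pr_lL_T=\pi^{w_l}\ri$ and $\pr_{l'}L_T=\pi^{w_{l'}}\ri$. Since $L_T$ contains $(\gamma-u_l)L_T$, we have
\[ w_l+w_{l'}+d_{ll'}\ge\ind L_T\ge N-\sum_{i\in J}d_{oi}. \]
Hence at least one of $w_l$, $w_{l'}$ is at least $c$, the largest exponent of $D$. So the relevant component of $X_T(0)$ is filtered by $X_T(c,c)$ followed by the sets
\[ Y_T((w,c),l)\quad\text{and}\quad Y_T((c,w),l'),\qquad w=c-1,\dots,0. \]
All of these are paved. Over $X_T(c,c)$ we have $\cH\subset D$, so $h_D(\cH)=0$. Over $Y_T((w,c),l)$, the row $l'$ of every element of $\cH$ lies in the row $l'$ of $D$. Thus $h_D(\cH)$ depends only on the projection of $\cH$ to the row $l$, which is $\Hom(L_S,\pi^w\ri)$. Up to a constant it is a single function $h_p(L_S)$, and Lemma \ref{two} paves $B_S$ compatibly. The sets $Y_T((c,w),l')$ are treated in the same way.
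\end{proof}

In case (c), choose $o$ with $\kappa(I\setminus\{o\})\le1$. Take $i_N=o$ until $N$ exceeds the bound of Lemma \ref{five} for all five indices, and from then on let $i_N$ run cyclically through $I$. Every $Y_I^N(a^N,i_N)$ is paved, and these sets together with the point $\ri^I$ exhaust the component. This proves Theorem \ref{exist}.

\section{Proof of the Main Theorem: The Converse}

A paving puts an order on the coordinate lattices. We find rules that this order must obey, and then configurations on which they contradict each other. We use three standard facts.
\begin{itemize}
\item When a torus acts on an affine space, the fixed locus is smooth and, by the localization theorem, has the cohomology of a point. So it is nonempty and irreducible.
\item When $\mathbb{G}_m$ acts on a smooth affine variety, the attracting set of a component of the fixed locus is closed and is a bundle of affine spaces over that component. The attracting set of an isolated fixed point is a linear representation of any larger torus that acts \cite{BB}.
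\item The complement of a dense affine open subset of a variety has pure codimension one.
\end{itemize}

\subsection{The Order Attached to a Paving}
Let $I=\{o\}\sqcup J$ and suppose that $Y=Y_I^N(a,o)$ is paved. Translate so that $a'=-d_o$. Identify $B=X_J^N(a')$ with the zero section of the map $\rho:Y\to B$ of Lemma \ref{remove}, and write $h$ for the function $h_0$ on $B$. The coordinate lattices in $B$ are indexed by
\[ \Sigma=\Bigl\{\lambda\in\Z^J:\lambda\ge-d_o,\ \sum_j(\lambda_j+d_{oj})=N\Bigr\}. \]
They are the fixed points of $A(k)$ in $Y$, so each cell contains exactly one of them. Let $C_\lambda$ be the cell containing $\Lambda_\lambda$, and write $\lambda'\prec\lambda$ if $C_{\lambda'}$ comes strictly before $C_\lambda$.

\begin{lemma}\label{const}
The function $h$ is constant on $C_\lambda\cap B$.
\end{lemma}

\begin{proof}
The map $\rho$ takes limits under the copy of $\mathbb{G}_m$ that scales $F^J$. Let $C$ be a cell. Since $\rho$ maps $C$ into its closure, $C\cap\rho^{-1}(C)$ is open in $C$. It is also closed and nonempty, being the attracting set of the fixed locus. Hence $\rho(C)\subset C$. As this holds for every cell, each cell is a union of fibers of $\rho$. The fibers in one cell have a common dimension, and Lemma \ref{remove}(i) gives the result.
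\end{proof}

Let $\lambda$ and $\lambda'=\lambda+r(e_i-e_j)$ be in $\Sigma$, with $0<r\le d_{ij}$. Put $f_l=\pi^{\lambda_l}e_l$. Replacing $f_i$ by $f_i+c\pi^{-r}f_j$, for $c\in k$, gives a curve in $B$. It starts at $\Lambda_\lambda$ and tends to $\Lambda_{\lambda'}$ as $c\to\infty$.

\begin{lemma}\label{curve}
The points of this curve with $c\ne0$ lie in the later of $C_\lambda$ and $C_{\lambda'}$. Consequently, if $h(\Lambda_{\lambda'})<h(\Lambda_\lambda)$ then $\lambda'\prec\lambda$.
\end{lemma}

\begin{proof}
These points form one $A(k)$-orbit, so they lie in one cell. Let $P$ be the fixed locus in that cell of the subtorus $\{t_i=t_j\}$. We may view $P$ as an irreducible, affine, $A(\ri)$-stable set of lattices of fixed index in $F^{\{i,j\}}$.

The $A(\ri)$-orbit of such a lattice is determined by its two projections. So $P$ has a dense orbit, and its closure consists of all lattices of that index inside some $\Lambda_w$. The complement of the dense orbit is the union of the two irreducible divisors $L\subset\Lambda_{w+e_i}$ and $L\subset\Lambda_{w+e_j}$. Since $P$ is affine and contains a coordinate lattice, it is the complement of exactly one of them. Thus $P$ contains one end of the curve. The other end lies in its closure, and so belongs to an earlier cell.

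The last assertion follows from Lemma \ref{const}, because $h$ cannot increase on passing to the closure.
\end{proof}

\subsection{Rectangles \& Hexagons}

\begin{lemma}\label{rules}
Let $\alpha=e_i-e_j$ and $\beta=e_{j'}-e_l$, and let $0<r\le d_{ij}$ and $0<s\le d_{j'l}$. Suppose that $\lambda+r\alpha\prec\lambda$ and $\lambda+s\beta\prec\lambda$.
\begin{itemize}
\item[(i)] If $i,j,j',l$ are distinct, then $\lambda+r\alpha+s\beta\prec\lambda$.
\item[(ii)] Suppose that $j'=j$, $i\ne l$ and $r+s>\max(d_{ij},d_{jl})$. Put
\[ R=\max(r,\,r+s+d_{il}-d_{jl}),\qquad R'=\max(s,\,r+s+d_{il}-d_{ij}). \]
Then $\lambda+R\alpha+R'\beta\prec\lambda$. Moreover $R\le\lambda_l-\lambda_i$ if $\lambda_i,\lambda_j<0<\lambda_l$, and $R'\le\lambda_l-\lambda_i$ if $\lambda_i<0<\lambda_j,\lambda_l$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider the lattices obtained from $\Lambda_\lambda$ by the substitution
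\[ f_i\mapsto f_i+xf_j+zf_l,\qquad f_{j'}\mapsto f_{j'}+yf_l, \]
with $z=0$ in case (i). Those lying in $C_\lambda$ form an attracting set of $\Lambda_\lambda$ inside the fixed locus of a subtorus. They therefore form a linear representation of $A(k)$, whose weights are nonzero, nonnegative integral combinations of the weights of $x$ and $y$. The classes of $x$ and $y$ in $F/\ri$ are regular functions on this representation. For reasons of weight, each is a linear function of its own weight space alone. By Lemma \ref{curve} the values $x=\pi^{-r}$ and $y=\pi^{-s}$ both occur. Hence they occur together, at some $L\in C_\lambda$.

In case (i), the closure of the $A(k)$-orbit of $L$ contains $\Lambda_{\lambda+r\alpha+s\beta}$.

In case (ii), stability of $L$ gives the congruences
\[ (u_l-u_i)z\equiv(u_j-u_i)xy,\qquad (u_l-u_i)(xy-z)\equiv(u_l-u_j)xy \]
modulo $\ri$. Both right sides have negative valuation, so these congruences determine $v(z)$ and $v(xy-z)$. We obtain
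\[ L\cap Ff_i=\pi^R\ri f_i,\qquad \pr_lL=\pi^{-R'}\ri f_l. \]
The associated graded of $L$ for the flag $F^{\{i\}}\subset F^{\{i,j\}}\subset F^{\{i,j,l\}}$ is therefore $\Lambda_{\lambda+R\alpha+R'\beta}$. It lies in the closure of the orbit of $L$, which proves the first claim.

For the inequalities we may ignore the coordinates other than $i,j,l$, and we use $h(L)=h(\Lambda_\lambda)$. In the first situation
\[ -\lambda_i-\lambda_j=h(L)\ge-\ind\pr_{\{j,l\}}L=R-\lambda_j-\lambda_l. \]
In the second, $-\lambda_i=h(L)\ge-\ind\pr_lL=R'-\lambda_l$.
\end{proof}

Put $w_{il}(\lambda)=\lambda_l-\lambda_i-d_{il}$.

\begin{lemma}\label{force}
Let $\lambda'\prec\lambda$, and assume that all coordinates of $\lambda$ are at least $-\min_jd_{oj}$. Let $i,j,l$ be distinct, and let $r,s$ satisfy
\begin{equation}\label{range}
0<r\le d_{ij},\qquad 0<s\le d_{jl},\qquad r+s>\max(d_{ij},d_{jl}).
\end{equation}
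\begin{itemize}
\item[(i)] If $\lambda_i,\lambda_j<0<\lambda_l$, $\lambda'=\lambda+r(e_i-e_j)$ and $s=\lambda_l-\lambda_j-1$, then $w_{jl}(\lambda')\le w_{il}(\lambda)+1$.
\item[(ii)] If $\lambda_i<0<\lambda_j,\lambda_l$, $\lambda'=\lambda+s(e_j-e_l)$ and $r=\lambda_j-\lambda_i-1$, then $w_{ij}(\lambda')\le w_{il}(\lambda)+1$.
\end{itemize}
\end{lemma}

\begin{proof}
In (i), the point $\lambda+s(e_j-e_l)$ lies in $\Sigma$, and $h$ is smaller there by one. By Lemma \ref{curve} it precedes $\lambda$. The inequality $R\le\lambda_l-\lambda_i$ of Lemma \ref{rules} now gives the claim. In (ii), use $\lambda+r(e_i-e_j)$ and $R'$ in the same way.
\end{proof}

From now on the element is $1+\pi^m\gamma$ with $m$ large, and $N=(n-1)m$. All root valuations equal $m+O(1)$, and the coordinates of a point of $\Sigma$ have sum $O(1)$. The implied constants depend only on $\gamma$. We write $x\approx c$ to mean $x=cm/20+O(1)$, so that $d_{ij}\approx20$. Coordinates that are not mentioned are set equal to $0$.

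\subsection{Four Indices with $\kappa\ge4$}\label{first}
Suppose that $J$ contains $1,2,3,4$ with $d_{13}+d_{24}-d_{14}-d_{23}\ge4$. For $i\in\{1,2\}$ and $l\in\{3,4\}$, let $i'$ and $l'$ be the other members of these pairs. Choose integers $x_1,x_2\approx-12$ and $x_3,x_4\approx12$ so that the numbers $w^{il}=x_l-x_i-d_{il}$ satisfy
\[ w^{24}=w^{13},\qquad w^{14}=w^{13}+2. \]
Our assumption then gives $w^{23}\ge w^{13}+2$. Define four points $\lambda^{il}$ by
\[ (\lambda^{il}_i,\lambda^{il}_{i'},\lambda^{il}_{l'},\lambda^{il}_l)=(x_i,\ x_{i'}+b,\ x_{l'}-c,\ x_l)\approx(-12,-4,4,12). \]
Here $b,c\approx8$ are chosen so that these points lie in $\Sigma$. They are the vertices of a rectangle.

Apply Lemma \ref{force} at $\lambda^{il}$, part (i) to the triple $(i,i',l)$ and part (ii) to the triple $(i,l',l)$. The pair $(r,s)$ is $\approx(8,16)$ or $\approx(16,8)$, so \eqref{range} holds. We find that a vertex which is adjacent to $\lambda^{il}$ and precedes it has $w$ at most $w^{il}+1$. Hence $\lambda^{13}$ and $\lambda^{24}$ both precede $\lambda^{14}$ and $\lambda^{23}$.

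Lemma \ref{rules}(i) at $\lambda^{14}$ now gives $\lambda^{23}\prec\lambda^{14}$. At $\lambda^{23}$ it gives $\lambda^{14}\prec\lambda^{23}$. This is a contradiction, so $Y$ has no paving.

\subsection{Four Close Eigenvalues \& a Distant One}\label{second}
Suppose that $J$ contains $1,\dots,5$, with $d_{ij}=d$ for $i,j\le4$ and $d_{i5}=d-t$ for $i\le 4$, where $t\ge4$. Choose $\lambda\in\Sigma$ with
\[ (\lambda_1,\dots,\lambda_5)\approx(-17,-12,1,23,5). \]
Put
\[ b=\lambda_5-\lambda_3+t-2\approx4,\qquad c=\lambda_4-\lambda_5-2t+2\approx18, \]
and let $\mu=\lambda+b(e_3-e_5)$ and $\nu=\lambda+c(e_5-e_4)$.

Suppose that $\lambda\prec\mu$. Apply Lemma \ref{force}(ii) at $\mu$ to the triple $(1,5,3)$, where $(r,s)\approx(18,4)$. It gives $w_{15}(\lambda)\le w_{13}(\mu)+1$. But $w_{15}(\lambda)=w_{13}(\mu)+2$. So $\mu\prec\lambda$.

Suppose that $\lambda\prec\nu$. Apply Lemma \ref{force}(ii) at $\nu$ to the triple $(2,4,5)$, where $(r,s)\approx(17,18)$. It gives $w_{24}(\lambda)\le w_{25}(\nu)+1$. But $w_{24}(\lambda)=w_{25}(\nu)+t-2$. So $\nu\prec\lambda$.

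Now apply Lemma \ref{rules}(ii) at $\lambda$ to the triple $(3,5,4)$, with $(r,s)=(b,c)$. Here
\[ R=R'=b+c+t=\lambda_4-\lambda_3. \]
So the point $\lambda^*$ obtained from $\lambda$ by exchanging the coordinates $3$ and $4$ precedes $\lambda$. Our hypothesis is symmetric in $3$ and $4$, so the same argument gives $\lambda\prec\lambda^*$. Again $Y$ has no paving.

\subsection{Conclusion}
Let $\gamma$ be as in Theorem \ref{converse}, let $o$ be any index, and put $J=I\setminus\{o\}$. Then $|J|\ge4$ and $J$ is not equivalued. We show that Section \ref{first} or Section \ref{second} applies.

Take four indices, and let $d$ be their least root valuation. If one of them has valuation $d$ with each of the other three, then $\kappa$ is a difference of two root valuations. Otherwise the four split into two pairs with all valuations between the pairs equal to $d$, and $\kappa$ is a sum of two positive differences. In both cases $\kappa>0$ implies $\kappa\ge4$.

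So Section \ref{first} applies unless $\kappa$ vanishes on every four indices of $J$. Assume that it vanishes. Since (c) fails, $|J|\ge5$. Let $d$ be the least valuation in $J$, and consider the equivalence relation $d_{ij}>d$. Some class contains two indices $i,j$, and it is not all of $J$. If two indices $l,l'$ lay outside this class, we would have $d_{ij}+d_{ll'}>2d=d_{il}+d_{jl'}$, so that $\kappa>0$. Thus exactly one index lies outside. The vanishing of $\kappa$ on the quadruples containing that index shows that the class is equivalued. Section \ref{second} applies, and Theorem \ref{converse} is proved.

\section{Topological Considerations}\label{top}

The filtrations of Section \ref{casea} have infinitely many strata, and each stratum may have infinitely many cells. It remains to check that the cells can be listed in a single sequence, as the definition of a paving requires.

\begin{lemma}
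Let $Z$ be partitioned into strata $Z_\xi$ indexed by a well-ordered set. Suppose that every $\bigcup_{\eta\le\xi}Z_\eta$ is closed in $Z$ and that every bounded set meets finitely many strata. If all the strata are paved, then their cells can be arranged into a paving of $Z$.
\end{lemma}

\begin{proof}
Order the cells first by stratum and then within each stratum. This is a well-ordering. Every bounded set meets finitely many cells, so there are countably many in all. The closure of a cell is bounded. Hence it meets only finitely many other cells, and all of them are earlier.

Start from one cell and repeatedly add the cells that meet the closure of a cell already taken. By K\"onig's lemma this stops after finitely many additions. So each cell lies in a closed union of finitely many cells. Exhaust $Z$ by an increasing sequence of such unions, and at each stage list the new cells according to the well-ordering. Every initial union of the resulting sequence is closed.
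\end{proof}

Every filtration in this paper is defined by finitely many discrete invariants, each of which takes finitely many values on a bounded set. The lemma therefore applies to all of them. It also shows that a product of two pavings is a paving.

\end{document}
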